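\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eqdef}{\stackrel{\triangle}{=}}

\title{A short proof of hypercontractivity of spherical averages\\ in Hamming space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_\delta$ be the operator that replaces a function on the binary hypercube $\FF_2^n$ by its means
over Hamming spheres of radius $\delta n$. Polyanskiy showed, through an analysis of Krawtchouk
polynomials, that for $p=1+(1-2\delta)^2>1$ its $L_p\to L_2$ norm is bounded independently of $n$. We
give a short proof of his theorem that uses no information about the spectrum of $S_\delta$. Although
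$S_\delta$ is not a tensor power, it is a Fourier coefficient of a family of tensor powers: those of
the Bernoulli noise operator with a phase attached to each bit flip. The estimate thus reduces to an
inequality on two points, which follows from Bonami's by taking a convex combination. The method also
gives dimension-independent $L_p\to L_q$ bounds for all $1<p<q<\infty$.
\end{abstract}

\section{Main result and discussion}

For functions $f,g:\FF_2^n\to\mathbb{C}$ and $X$ uniform on $\FF_2^n$, put
$$ \|f\|_p \eqdef \big(\EE|f(X)|^p\big)^{1/p},\qquad (f,g)\eqdef\EE[f(X)\overline{g(X)}], $$
and let $\|T\|_{p\to q}\eqdef\sup_{f\ne0}\|Tf\|_q/\|f\|_p$ for a linear operator $T$. Let
$Z\in\FF_2^n$ have independent coordinates, each equal to $1$ with probability $\delta\in[0,1]$. The
noise operator $N_\delta f(x)\eqdef\EE[f(x+Z)]$ obeys the hypercontractive inequality of
Bonami~\cite{Bon70} and Gross~\cite{Gro75}:
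\begin{equation}\label{eq:bonami}
 \|N_\delta f\|_q\le\|f\|_p \qquad\text{if } 1\le p\le q<\infty \text{ and } (q-1)(1-2\delta)^2\le p-1 .
\end{equation}

Our subject is the operator that flips a prescribed number of coordinates. With $|y|$ denoting Hamming
weight, it is
\begin{equation}\label{eq:S}
 S_\delta f(x)\eqdef\binom nj^{-1}\sum_{|y|=j}f(x+y),\qquad
 j=\begin{cases}\lceil\delta n\rceil,&\delta<1/2,\\ \lfloor\delta n\rfloor,&\delta\ge1/2.\end{cases}
\end{equation}
Polyanskiy~\cite{Pol19} proved that, for $q=2$, inequality~\eqref{eq:bonami} remains true for
$S_\delta$ up to a factor that does not grow with $n$. We reprove all parts of his theorem, with an
explicit constant.

\begin{theorem}\label{th:main}
Let $F=\{(\delta,p)\in[0,1]\times(1,2]:\ p\ge1+(1-2\delta)^2\}$. For all $(\delta,p)\in F$, $n\ge1$ and
$f:\FF_2^n\to\mathbb{C}$,
\begin{equation}\label{eq:main}
 \|S_\delta f\|_2\le\frac{11}{\sqrt{p-1}}\,\|f\|_p .
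\end{equation}
In particular, one constant serves for all $(\delta,p)$ in any given compact subset of $F$. If
$(\delta,p)\in[0,1]\times[1,2]$ lies outside $F$ and differs from $(1/2,1)$, then for some $E>0$
\begin{equation}\label{eq:converse}
 \|S_\delta\|_{p\to2}\ge e^{nE+O(1)},\qquad n\to\infty .
\end{equation}
At the remaining point,
\begin{equation}\label{eq:endpoint}
 \|S_{1/2}\|_{1\to2}=2^{n/2}\binom{n}{\lfloor n/2\rfloor}^{-1/2}\sim\Big(\frac{\pi n}2\Big)^{1/4}.
\end{equation}
\end{theorem}

\noindent\textbf{Remark:} By~\eqref{eq:endpoint}, any constant in~\eqref{eq:main} must be unbounded as
$p\to1$. The number $11$ is not optimized. The theorem in~\cite{Pol19} leaves the constant unspecified;
a remark there reports, after numerical evaluation, the smaller values $\sqrt2$ for $\delta\le0.16$ and
$\sqrt2+o(1)$ for larger $\delta$, which we do not recover.

\medskip
Section~\ref{sec:proof} contains the proof, whose idea is as follows. Suppose $j=\delta n$. Then
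$S_\delta$ is $N_\delta$ conditioned on the event $|Z|=j$. Conditioning naively costs the factor
$1/\PP[|Z|=j]$, which is of order $\sqrt{n\delta(1-\delta)}$. Instead, we write the indicator of this
event as a Fourier integral:
\begin{equation}\label{eq:idea}
 \PP[|Z|=j]\,S_\delta f(x)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-ijt}\,\EE\big[e^{it|Z|}f(x+Z)\big]\,dt .
\end{equation}
The operator under the integral is the $n$-th tensor power of a $2\times2$ matrix, so its norm can be
estimated in dimension one. We find that this norm decays like a Gaussian as $t$ moves away from $0$ and
$\pm\pi$. The two peaks have width of order $1/\sqrt{n\delta(1-\delta)}$, and this cancels the cost of
conditioning.

\subsection{Discussion}

The only earlier proof of Theorem~\ref{th:main} known to us is the original one~\cite{Pol19}. It
compares the eigenvalues of $S_\delta$, which are values of Krawtchouk polynomials, with those of
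$N_\delta$. This takes separate estimates for small $\delta$, for intermediate $\delta$ and for $\delta$
near $1/2$. Where the comparison fails, saddle-point bounds on the polynomials are balanced against
interpolated bounds on the projections to a fixed degree. None of these steps is needed here, and one
estimate covers all $\delta$. The outside inputs are~\eqref{eq:bonami} for $n=1$, $q=2$, and the standard
bound~\eqref{eq:binom} on a binomial coefficient.

The tools we combine are classical. Formula~\eqref{eq:idea} is the usual starting point for local limit
theorems, and its use with operators twisted by a phase goes back to Nagaev~\cite{Nag57}. On a single
character it becomes the Cauchy integral for Krawtchouk polynomials that is used in~\cite{IS98,Pol19};
our departure is to take the operator norm \emph{inside} the integral. Tensorization of two-point
inequalities with complex coefficients is the method of Beckner~\cite{Bec75} and Weissler~\cite{Wei79}.
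The product functions used for~\eqref{eq:converse} and the argument for~\eqref{eq:endpoint} come
from~\cite{Pol19}, although for~\eqref{eq:converse} we replace Krawtchouk asymptotics by an exact
identity. Comparisons between spherical and Bernoulli noise for other purposes can be found
in~\cite{HKS14,Yu20}.

For general exponents,~\cite{Pol19} obtains $\|S_\delta\|_{p\to q}=O(\sqrt n)$ by naive conditioning.
Since our argument does not rely on orthogonality in $\FF_2^n$, it removes this loss as well.

\begin{theorem}\label{th:pq}
For $1<p<q<\infty$ there is $C=C(p,q)$ such that $\|S_\delta\|_{p\to q}\le C$ for all $n\ge1$ and all
$\delta$ with $(q-1)(1-2\delta)^2\le p-1$.
\end{theorem}

This extension is proved in the Appendix and plays no role in Theorem~\ref{th:main}.

\section{Auxiliary results}

\subsection{Notation and standard facts}

For $\delta\in[0,1]$ and real $t$, define an operator on functions $f:\FF_2\to\mathbb{C}$ by
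$$ T_{\delta,t}f(x)\eqdef(1-\delta)f(x)+\delta e^{it}f(x+1). $$
Its tensor power acts on functions on $\FF_2^n$ by
$T_{\delta,t}^{\otimes n}f(x)=\EE[e^{it|Z|}f(x+Z)]$. We will use the following form of Stirling's
formula~\cite[Exercise 5.8]{Gal68}: if $\delta=j/n$ with $0<j<n$, then
\begin{equation}\label{eq:binom}
 \PP[|Z|=j]=\binom nj\delta^j(1-\delta)^{n-j}\ge\frac1{\sqrt{8n\delta(1-\delta)}}\,.
\end{equation}
We also recall, with its proof, the tensorization lemma (see~\cite{Bon70,Bec75}).

\begin{lemma}\label{lem:tensor}
If $1\le p\le q<\infty$, then $\|A\otimes B\|_{p\to q}\le\|A\|_{p\to q}\|B\|_{p\to q}$ for any linear
operators $A,B$ on complex functions on hypercubes.
\end{lemma}

\begin{proof}
Let $A$ act on the variable $x$ and $B$ on the variable $y$ of $f(x,y)$, and put $g=(I\otimes B)f$.
Writing $\|A\|,\|B\|$ for the $p\to q$ norms, we have
$$ \|(A\otimes B)f\|_q\le\|A\|\,\big\|\|g\|_{L_p(x)}\big\|_{L_q(y)}
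 \le\|A\|\,\big\|\|g\|_{L_q(y)}\big\|_{L_p(x)}\le\|A\|\,\|B\|\,\|f\|_p, $$
where the middle step is Minkowski's inequality.
\end{proof}

\subsection{A two-point inequality}

\begin{lemma}\label{lem:two}
For all $(\delta,p)\in F$ and all real $t$,
$$ \|T_{\delta,t}\|_{p\to2}\le\exp\Big(-\frac{p-1}{18}\,\delta(1-\delta)\sin^2t\Big). $$
\end{lemma}

\begin{proof}
Put $\rho=1-2\delta$. Let $f:\FF_2\to\mathbb{C}$ take the values $a,b$, with $\|f\|_p=1$. Expanding the
squares gives
\begin{align}
 \|T_{\delta,t}f\|_2^2&=\frac{1+\rho^2}2\,\|f\|_2^2+2\delta(1-\delta)\operatorname{Re}(a\bar b)\cos t\notag\\
 &\le|\cos t|\,\big\|N_\delta|f|\big\|_2^2+(1-|\cos t|)\,\frac{1+\rho^2}2\,\|f\|_2^2\label{eq:two1}\\
 &\le|\cos t|+(1-|\cos t|)\,\kappa,\qquad\kappa\eqdef(1+\rho^2)\,4^{1/p-1}.\label{eq:two2}
\end{align}
Here~\eqref{eq:two1} holds because
$\|N_\delta|f|\|_2^2=\frac{1+\rho^2}2\|f\|_2^2+2\delta(1-\delta)|ab|$. In~\eqref{eq:two2} we
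used~\eqref{eq:bonami} and the bound $\|f\|_2^2\le2^{2/p-1}$, which follows from
$|a|^2+|b|^2\le(|a|^p+|b|^p)^{2/p}$.

It remains to bound $1-\kappa$ from below. The function $\varphi(p)=p\,4^{1/p-1}$ equals $1$ at $p=1$
and at $p=2$, and between these points
$$ \varphi''(p)=(\ln4)^2\,p^{-3}\,4^{1/p-1}\ge\frac{(\ln4)^2}{16}>\frac19 . $$
Hence $1-\varphi(p)\ge\frac1{18}(p-1)(2-p)$. Since $p-1-\rho^2\ge0$ and
$4^{1/p-1}\ge\frac12\ge\frac{p-1}{18}$, we get
$$ 1-\kappa=1-\varphi(p)+(p-1-\rho^2)\,4^{1/p-1}\ge\frac{p-1}{18}(1-\rho^2)
 =\frac{2(p-1)}9\,\delta(1-\delta). $$
As $1-|\cos t|\ge\frac12\sin^2t$, the right side of~\eqref{eq:two2} is at most
$1-\frac{p-1}9\delta(1-\delta)\sin^2t$. Now apply $1-u\le e^{-u}$ and take square roots.
\end{proof}

\subsection{From two points to spheres}

\begin{lemma}\label{lem:transfer}
Let $1\le p\le q<\infty$ and $\delta=j/n$ with $0<j<n$. Suppose that $c>0$ and
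\begin{equation}\label{eq:decay}
 \|T_{\delta,t}\|_{p\to q}\le\exp\big(-c\,\delta(1-\delta)\sin^2t\big)\qquad\text{for all real }t.
\end{equation}
Then $\|S_\delta\|_{p\to q}\le\sqrt{2\pi/c}$.
\end{lemma}

\begin{proof}
The integral $\frac1{2\pi}\int_{-\pi}^\pi e^{it(|Z|-j)}dt$ is the indicator of the event $|Z|=j$, and
given this event $Z$ is uniform on the sphere of radius $j$. This proves~\eqref{eq:idea}. Put
$v=n\delta(1-\delta)$. Then
\begin{align}
 \PP[|Z|=j]\,\|S_\delta\|_{p\to q}
 &\le\frac1{2\pi}\int_{-\pi}^\pi\big\|T_{\delta,t}^{\otimes n}\big\|_{p\to q}\,dt\label{eq:tr1}\\
 &\le\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-cv\sin^2t}\,dt\label{eq:tr2}\\
 &\le\frac1\pi\int_{-\infty}^{\infty}e^{-4cvt^2/\pi^2}\,dt=\sqrt{\frac{\pi}{4cv}}\,,\label{eq:tr3}
\end{align}
where~\eqref{eq:tr1} is the triangle inequality in~\eqref{eq:idea}, \eqref{eq:tr2} is by
Lemma~\ref{lem:tensor} and~\eqref{eq:decay}, and~\eqref{eq:tr3} uses $|\sin t|\ge2|t|/\pi$ for
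$|t|\le\pi/2$. By~\eqref{eq:binom} the probability on the left is at least $1/\sqrt{8v}$, and the claim
follows.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Throughout, $j$ is the radius in~\eqref{eq:S}, so that $S_\delta=S_{j/n}$.

We begin with~\eqref{eq:endpoint}. Every $f$ is a linear combination of point masses, so by the triangle
inequality the $1\to2$ norm is attained at a point mass. This gives
\begin{equation}\label{eq:l1}
 \|S_\delta\|_{1\to2}=2^{n/2}\binom nj^{-1/2},
\end{equation}
and~\eqref{eq:endpoint} follows from Stirling's formula.

Next we prove~\eqref{eq:main}. Let $(\delta,p)\in F$, and suppose first that also $(j/n,p)\in F$. If
$0<j<n$, Lemmas~\ref{lem:two} and~\ref{lem:transfer}, applied at $j/n$ with $c=(p-1)/18$, give
$$ \|S_\delta\|_{p\to2}\le\sqrt{\frac{36\pi}{p-1}}<\frac{11}{\sqrt{p-1}}\,. $$
If $j=0$ or $j=n$, then $p=2$ and $S_\delta$ is a translation, which has norm $1$.

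The case $(j/n,p)\notin F$ can arise only from rounding. Since~\eqref{eq:S} rounds $\delta n$ towards
$n/2$,
\begin{equation}\label{eq:round}
 |1-2j/n|\le|1-2\delta|\qquad\text{or}\qquad|n-2j|=1 .
\end{equation}
So in this case $|n-2j|=1$ and $p-1<n^{-2}$. Then $\binom nj$ is a largest binomial coefficient, hence at
least $2^n/(n+1)$, and~\eqref{eq:l1} gives
$$ \|S_\delta\|_{p\to2}\le\|S_\delta\|_{1\to2}\le\sqrt{n+1}\le2n<\frac2{\sqrt{p-1}}\,. $$
This completes the proof of~\eqref{eq:main}.

Finally we prove~\eqref{eq:converse}. With $\rho=1-2\delta$, the hypothesis says that $p-1<\rho^2$. For
$-1<a<1$ let $f_a(x)=\prod_{k=1}^n(1+a(-1)^{x_k})$. By independence of the coordinates,
$\EE[f_a(X+y)f_b(X)]=(1+ab)^{n-|y|}(1-ab)^{|y|}$ for each $y$, and therefore
$$ (S_\delta f_a,f_b)=(1+ab)^{n-j}(1-ab)^j . $$
Take $a=\epsilon\in(0,1)$ and $b=\rho\epsilon$. The Cauchy--Schwarz inequality and $|j-\delta n|<1$ give
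$$ \|S_\delta\|_{p\to2}\ge\frac{(S_\delta f_a,f_b)}{\|f_a\|_p\|f_b\|_2}=e^{nE(\epsilon)+O(1)}, $$
where
\begin{align*}
 E(\epsilon)&=(1-\delta)\ln(1+\rho\epsilon^2)+\delta\ln(1-\rho\epsilon^2)
 -\frac1p\ln\frac{(1+\epsilon)^p+(1-\epsilon)^p}2-\frac12\ln(1+\rho^2\epsilon^2)\\
 &=\frac{\rho^2-(p-1)}2\,\epsilon^2+O(\epsilon^4),\qquad\epsilon\to0 .
\end{align*}
Thus $E(\epsilon)>0$ for a sufficiently small fixed $\epsilon$, which proves~\eqref{eq:converse}. \qed

\appendix
\section{Proof of Theorem~\ref{th:pq}}

The admissible values of $\delta$ form a compact interval $J\subset(0,1)$. If $\delta\in J$, then
by~\eqref{eq:round} also $j/n\in J$, unless $n^2<(q-1)/(p-1)$. These dimensions contribute finitely many
operators and affect only the constant. By Lemma~\ref{lem:transfer} it is therefore enough to find
$c=c(p,q)>0$ such that
\begin{equation}\label{eq:goal}
 \|T_{\delta,t}f\|_q\le e^{-c\sin^2t}\,\|f\|_p
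\end{equation}
for all $\delta\in J$, all real $t$ and all $f:\FF_2\to\mathbb{C}$. By symmetry and homogeneity we may take
$f(0)=1$ and $f(1)=re^{is}$ with $0\le r\le1$. Put $u=|T_{\delta,t}f|$ and $g=N_\delta|f|$. Then
$u\le g$ and $r\le g\le1$ pointwise, and by~\eqref{eq:bonami}
$$ R(\delta,r)\eqdef\|g\|_q/\|f\|_p\le1 . $$

First consider small $r$. At $r=0$ the right derivative in $r$ of $\|g\|_q$ is positive, while that of
$\|f\|_p$ vanishes because $p>1$. Since $R\le1$ everywhere, this forces $R(\delta,0)<1$. By continuity
and compactness there are $r_0\in(0,1)$ and $c_1>0$ such that $R\le e^{-c_1}$ on $J\times[0,r_0]$.
Hence~\eqref{eq:goal} holds for $r\le r_0$ with $c=c_1$.

Now let $r\ge r_0$. The two values of $g^2-u^2$ are $2\delta(1-\delta)r\,(1-\cos(t\pm s))$, so
$$ \EE[g^2-u^2]=2\delta(1-\delta)r\,(1-\cos t\cos s)\ge\delta(1-\delta)r_0\sin^2t . $$
Moreover, $g^q-u^q\ge g^{q-1}(g-u)\ge\frac12r_0^{q-1}(g^2-u^2)$ pointwise. Set
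$c_2=\frac12r_0^q\min_{\delta\in J}\delta(1-\delta)$. Using $\|g\|_q\le\|f\|_p\le1$, we obtain
$$ \|u\|_q^q\le\|g\|_q^q-c_2\sin^2t\le(1-c_2\sin^2t)\,\|f\|_p^q . $$
Thus~\eqref{eq:goal} holds for all $r$ with $c=\min(c_1,c_2/q)$. \qed

\begin{thebibliography}{10}

\bibitem{Bec75}
{\sc W.~Beckner}, {\em Inequalities in Fourier analysis}, Ann. of Math., 102 (1975), pp.~159--182.

\bibitem{Bon70}
{\sc A.~Bonami}, {\em \'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier
(Grenoble), 20 (1970), pp.~335--402.

\bibitem{Gal68}
{\sc R.~G. Gallager}, {\em Information Theory and Reliable Communication}, Wiley, New York, 1968.

\bibitem{Gro75}
{\sc L.~Gross}, {\em Logarithmic Sobolev inequalities}, Amer. J. Math., 97 (1975), pp.~1061--1083.

\bibitem{HKS14}
{\sc A.~W. Harrow, A.~Kolla, and L.~J. Schulman}, {\em Dimension-free $L_2$ maximal inequality for
spherical means in the hypercube}, Theory Comput., 10 (2014), pp.~55--75.

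\bibitem{IS98}
{\sc M.~E.~H. Ismail and P.~Simeonov}, {\em Strong asymptotics for Krawtchouk polynomials}, J. Comput.
Appl. Math., 100 (1998), pp.~121--144.

\bibitem{Nag57}
{\sc S.~V. Nagaev}, {\em Some limit theorems for stationary Markov chains}, Theory Probab. Appl., 2
(1957), pp.~378--406.

\bibitem{Pol19}
{\sc Y.~Polyanskiy}, {\em Hypercontractivity of spherical averages in Hamming space}, SIAM J. Discrete
Math., 33 (2019), pp.~731--754; arXiv:1309.3014.

\bibitem{Wei79}
{\sc F.~B. Weissler}, {\em Two-point inequalities, the Hermite semigroup, and the Gauss--Weierstrass
semigroup}, J. Funct. Anal., 32 (1979), pp.~102--121.

\bibitem{Yu20}
{\sc L.~Yu}, {\em Edge-isoperimetric inequalities and ball-noise stability: linear programming and
probabilistic approaches}, arXiv:2002.03296, 2020.

\end{thebibliography}
\end{document}
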